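# SIGMA-MARTINGALE MEASURES AND LARGE FINANCIAL MARKETS

Claude

*Autonomous unpublished manuscript*

We prove the fundamental theorem of asset pricing (FTAP), in the form given by Delbaen and Schachermayer for unbounded processes, for an arbitrary countable family of semimartingales: an equivalent sigma-martingale measure exists if and only if there is no free lunch with vanishing risk among generalized portfolios. These arise from finite portfolios with withdrawals by taking limits along which sudden losses remain dominated by the jumps of finitely many assets. For the same portfolios, no unbounded profit with bounded risk is equivalent to the existence of a sigma-martingale deflator. Optional decomposition, hedging duality and the second fundamental theorem hold as well. Uncountable families are covered if countably many assets dominate the jumps of the others. The proof uses $H^1$–BMO duality and the Krein–Šmulian theorem for Fréchet spaces.

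**1. Introduction.** For finitely many assets, Delbaen and Schachermayer [6, 7] showed that *no free lunch with vanishing risk* (NFLVR) holds exactly when prices are sigma-martingales under an equivalent measure. Their proof has two parts. The first produces a separating measure, under which gains that are bounded from below have nonpositive expectation. The second changes the law of the jumps so that the assets themselves become sigma-martingales. Takaoka and Schweizer [25] proved the corresponding theorem for *no unbounded profit with bounded risk* (NUPBR), with a deflator in place of the measure.

Kabanov and Kramkov [13] modeled a large financial market as a sequence of such small markets. Klein characterized the existence of a bicontiguous sequence of martingale measures, first by a condition of Kreps type [17] and then [18] by an asymptotic form of Frittelli's no market free lunch [11]. These theorems supply one measure for each small market. When all assets are defined on one probability space, one wants a single measure that prices all of them. For unbounded assets bicontiguity does not provide one; see Example 6.1.

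On one probability space, Cuchiero, Klein and Teichmann [2] studied NFLVR for the limits of uniformly admissible portfolios introduced in [5]. They obtained a separating measure (under a coherence assumption on lower bounds, in the arXiv version), and showed by an example that a sigma-martingale measure need not exist, even for countably many assets. Kardaras [16] proved the existence of deflators, optional decomposition, hedging duality and the second fundamental theorem for arbitrary families of *continuous* semimartingales. In view of the example in [2], he remarked that an analogue of his fundamental theorem is not to be expected when there are jumps. In discrete time, Rásonyi [22] recently obtained a pricing measure for infinitely many static options under a smallness condition on the cone they generate. As far as we know, the existence of a sigma-martingale measure for infinitely many general semimartingales has not been characterized by absence of arbitrage.

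The present paper gives such a characterization, for measures and for deflators (Theorem 4.1). It also extends the other three results of [16] to processes with jumps (Theorem 5.1 and Corollary 5.2). For countably many assets, nothing is assumed about the jumps or the filtration.

What has to change is the rule for taking limits of portfolios. A constant credit line cannot detect a mispricing among assets that are unbounded in both directions. We require instead that the sudden losses along an approximating sequence be dominated by a predictable multiple of one plus the absolute jumps of finitely many fixed assets. Generalized portfolios form the smallest class closed under such limits. We do not represent them by integrands. They are nevertheless the right class for pricing: by Theorem 5.1, its admissible elements are exactly those allowed by all deflators.

Random loss bounds go back to the weight functions of [7] and the loss variables of Biagini and Frittelli [1]. The plan of first finding a separating measure and then perturbing it is that of [7] and Kabanov [12], and we use Kabanov's theorem for the first step. In those papers the perturbation is found by a finite-dimensional separation at each $(\omega,t)$. The main new step here replaces this by a separation in a Fréchet space of processes.

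Section 2 fixes notation and recalls the small market results. Section 3 introduces generalized portfolios. The FTAP is proved in Section 4, and optional decomposition and its consequences in Section 5. The examples of Section 6 show that each ingredient of the formulation is needed. Auxiliary results are collected in the Appendix.

**2. Notation and the fundamental theorem on a small market.** The filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ satisfies the usual conditions, and $\mathcal F=\mathcal F_1$. Relations between processes hold up to evanescence. Localizing sequences satisfy $P(\tau_n=1)\to1$. We write $X^*_t=\sup_{s\le t}|X_s|$ and $X^*=X_1^*$, and use $H\cdot X$ for stochastic and Stieltjes integrals.

Let $\mathbb S$ be the space of real semimartingales null at $0$, with the Émery metric
$$d(X,X')=\sup\{E[(H\cdot(X-X'))^*\wedge1]: H\text{ predictable},\ |H|\le1\}.$$
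It is complete, and its topology is unchanged by an equivalent change of measure [21]. An *increasing process* is a nondecreasing element of $\mathbb S$, and $A\preceq A'$ means that $A'-A$ is increasing. The compensator of $A$ is $A^p$. The *drift* of a special semimartingale is its predictable part of finite variation.

We use the general theory [9] freely. In particular, a predictable $A\in\mathbb S$ of finite variation is locally bounded, and $[A,N]=\Delta A\cdot N$ for every local martingale $N$. For increasing $A$,
$$((1+A)^{-2}\cdot A)_1\le1.\tag{2.1}$$

A *cover* is a countable family of predictable sets whose union is $\Omega\times[0,1]$. A process $X\in\mathbb S$ is a *sigma-(super)martingale* if $1_D\cdot X$ is a local (super)martingale for all $D$ in some cover. The following facts are standard; see [14].

(S1) Both properties are preserved by sums and by integration of nonnegative integrands. They hold for $X$ if they hold for $1_D\cdot X$ for all $D$ in a cover.

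(S2) If $X$ is a sigma-supermartingale, then $(1_D\Delta X)^*\in L^1$ for all $D$ in some cover. If moreover $X\ge-\xi$ with $\xi\in L^1$, then $X$ is a supermartingale.

(S3) If $Q\sim P$ has density process $Z$, then $X$ is a sigma-(super)martingale under $Q$ if and only if $ZX$ is one under $P$.

Let $\mathcal X\subseteq\mathbb S$ be a convex cone. An element is *admissible* if it is bounded from below by a constant. Put
$$\mathbf K=\{X_1:X\in\mathcal X\text{ admissible}\},\qquad \mathbf K_1=\{X_1:X\in\mathcal X,\ X\ge-1\},$$
and $\mathbf C=(\mathbf K-L^0_+)\cap L^\infty$. NFLVR means that the norm closure of $\mathbf C$ meets $L^\infty_+$ only in $0$. NUPBR means that $\mathbf K_1$ is bounded in probability. A probability $Q\sim P$ is *separating* if $E_Q[f]\le0$ for all $f\in\mathbf K$.

Following [11, 18], NMFL$(\mathbb U)$ means that for every $w\in L^\infty_+\setminus\{0\}$ there are $R\sim P$ and $u\in\mathbb U$ with $\sup_{f\in\mathbf C}E_R[u(f-w)]<u(0)$. The class $\mathbb U_1$ consists of the nondecreasing $u:\mathbb R\to[-\infty,\infty)$ that are finite near $0$ and left continuous at $0$. The class $\mathbb U_2$ consists of its finite concave members.

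THEOREM 2.1 ([12]; see also [3, 6]). *Suppose that $H\cdot X\in\mathcal X$ for all $X\in\mathcal X$ and all bounded predictable $H\ge0$, and that $\{X\in\mathcal X:X\ge-1\}$ is closed in $\mathbb S$. Then NFLVR implies the existence of a separating measure.*

Let $(S^i)_{i\in I}\subseteq\mathbb S$ be discounted price processes, with their initial values subtracted. Denote by $M^\sigma$ the set of probabilities $Q\sim P$ under which every $S^i$ is a sigma-martingale. A *deflator* is a strictly positive local martingale $Z$ with $Z_0=1$ such that every $ZS^i$ is a sigma-martingale. For $Z=\mathcal E(N)$ and $X\in\mathbb S$,
$$ZX=X_-\cdot Z+Z_-\cdot(X+[X,N]).\tag{2.2}$$
Thus the deflators are the processes $\mathcal E(N)$, $N\in\mathcal N$, where $\mathcal N$ is the set of local martingales $N\in\mathbb S$ such that $\Delta N>-1$ and every $S^i+[S^i,N]$ is a sigma-martingale.

If $I$ is finite and $\mathcal X$ is the space of stochastic integrals, NFLVR is equivalent to $M^\sigma\ne\varnothing$ [7], and NUPBR to the existence of a deflator [25].

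**3. Large financial markets and generalized portfolios.** From now on, $I$ is any nonempty set.

DEFINITION 3.1. A *loss bound* is a process
$$W=\psi\Big(1+\sum_{i\in F}|\Delta S^i|\Big),$$
where $F\subseteq I$ is finite and $\psi\ge0$ is finite and predictable. We call $X$ a *controlled limit* of $(X^n)$ if $X^n\to X$ in $\mathbb S$ and there is one loss bound $W$ with $\Delta X^n\ge-W$ for all $n$. A subset of $\mathbb S$ is *c-closed* if it contains all controlled limits of its sequences.

Intersections of c-closed sets are c-closed, so the following definition makes sense.

DEFINITION 3.2. The set $\mathcal V$ of *generalized gains* is the smallest c-closed set containing all finite sums $\sum H^i\cdot S^i$ with bounded predictable $H^i$. The set $\mathcal W$ of *generalized portfolios* is the smallest c-closed set containing all processes $\sum H^i\cdot S^i-C$, where in addition $C$ is a bounded increasing process, the cumulative withdrawal.

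Clearly $\mathcal V\subseteq\mathcal W$, and both sets depend on $P$ only through its null sets. *From now on NFLVR, NUPBR, NMFL and separating measures refer to $\mathcal X=\mathcal W$.*

REMARK 3.3. A credit line $X\ge-c$ gives $\Delta X\ge-(c+X_-)$, which is a loss bound with $F=\varnothing$. Definition 3.1 also accepts losses measured against a fixed finite set of assets, as when calls are written against a stock. For finite $I$, Mémin's theorem [21] shows that $\mathcal V$ is the usual space of vector stochastic integrals. For continuous assets, $\mathcal V$ is the space of extended stochastic integrals of [16].

We say that the jumps are *countably dominated* if there are $i_1,i_2,\ldots\in I$ such that, with
$$W^k=1+\sum_{r=1}^k|\Delta S^{i_r}|,\qquad k\ge0,$$
the following holds:
$$\text{for each }i\in I,\quad|\Delta S^i|\le\psi W^k\ \text{ for some }k\text{ and some finite predictable }\psi.\tag{3.1}$$
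This is automatic if $I$ is countable. It also holds if all but countably many assets are locally bounded.

LEMMA 3.4. *The following statements hold for $\mathcal W$, and likewise for $\mathcal V$.*

(a) *Each $X\in\mathcal W$ satisfies $\Delta X\ge-W$ for some loss bound $W$.*

(b) *$\mathcal W$ is a convex cone, and $H\cdot X\in\mathcal W$ for $X\in\mathcal W$ and bounded predictable $H\ge0$.*

(c) *$\{X\in\mathcal W:X\ge-1\}$ is closed in $\mathbb S$.*

PROOF. The processes with the property in (a) form a c-closed set containing the generators. So does $\{X:H\cdot X\in\mathcal W\}$ for fixed $H\ge0$. For $X'\in\mathcal W$, the set $\{X:X+X'\in\mathcal W\}$ is c-closed by (a). If $X'$ is a generator, this set contains the generators and hence $\mathcal W$. By symmetry it then contains the generators, and hence $\mathcal W$, for every $X'\in\mathcal W$. This proves (a) and (b).

If $-1\le X^n\to X$, pass to a subsequence converging uniformly a.s. Then $1+\sup_nX^n_-$ is a common loss bound, which proves (c). □

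LEMMA 3.5. *Let $Q\sim P$, and let $\tau$ be a stopping time such that all $(S^i)^\tau$ are $Q$-sigma-martingales. Then $X^\tau$ is a $Q$-sigma-supermartingale for every $X\in\mathcal W$.*

PROOF. This is clear for the generators. Suppose that it holds for each $X^n$, that $X^n\to X$ and that $\Delta X^n\ge-W$. By (S2), $[0,\tau]$ is a countable union of predictable sets $D$ with $\xi=(1_DW)^*\in L^1(Q)$. Fix such a $D$ and pass to a subsequence along which $1_D\cdot X^n$ converges uniformly a.s. The times
$$\rho_l=\inf\{t:\inf_n(1_D\cdot X^n)_t<-l\}\wedge1$$
form a localizing sequence, and $(1_D\cdot X^n)^{\rho_l}\ge-l-\xi$. By (S2) and Fatou's lemma, $(1_D\cdot X)^{\rho_l}$ is a $Q$-supermartingale. Hence the processes with the asserted property form a c-closed set. □

Let $Z$ be a deflator. Apply the lemma with $dQ=Z_\tau\,dP$, where $\tau$ runs through a localizing sequence for $Z$. By (S1)–(S3),
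$$Z(1+X)\text{ is a supermartingale for all }X\in\mathcal W\text{ with }X\ge-1.\tag{3.2}$$

**4. A FTAP for large financial markets with sigma-martingale measures.**

THEOREM 4.1 (The FTAP for large financial markets). *Let $I$ be countable or, more generally, assume (3.1).*

(a) *NUPBR $\Leftrightarrow$ there exists a deflator.*

(b) *NFLVR $\Leftrightarrow$ NMFL$(\mathbb U_1)$ $\Leftrightarrow$ NMFL$(\mathbb U_2)$ $\Leftrightarrow$ $M^\sigma\ne\varnothing$. In this case $M^\sigma$ is dense, in total variation, in the set of separating measures.*

The asymptotic conditions of [18] for $\mathbb U_1$ and $\mathbb U_2$ are not equivalent. For generalized portfolios the two conditions agree, as they do on a small market.

COROLLARY 4.2. *For arbitrary $I$, NFLVR holds if and only if every countable submarket has an equivalent sigma-martingale measure. Under (3.1), the whole market then has one. The same statements hold for NUPBR and deflators.*

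We assume (3.1) until Theorem 4.1 is proved. The first lemma bounds the drift that can be earned for a given variance. It is a variant of the growth estimates in [15, 16].

LEMMA 4.3. *Under NUPBR there is a predictable increasing process $\Gamma$ such that*
$$A\preceq\langle M\rangle+\Gamma\tag{4.1}$$
*for every special $X\in\mathcal W$ whose canonical decomposition $X=A+M$ satisfies $|\Delta M|\le1$. If $P$ is separating, one can take $\Gamma=0$.*

PROOF. Let $\mathcal A$ be the set of drifts of those $X$ as in the statement for which $\langle M\rangle\preceq A$. For such an $X$, put $H=(1+\langle M\rangle)^{-1}$ and $L=H\cdot M$. Then $\langle L\rangle_1\le1$ by (2.1). Since $\Delta\langle M\rangle\le1$,
$$(H\cdot A)_1\ge\max\Big\{\frac{A_1}{1+\langle M\rangle_1},\ \frac12\log(1+\langle M\rangle_1)\Big\}.\tag{4.2}$$
Let $\rho=\inf\{t:|L_t|>l\}\wedge1$. The process $(H\cdot X)^\rho\in\mathcal W$ is bounded from below by $-l-1$. Outside an event of probability at most $l^{-2}$, its terminal value is at least $(H\cdot A)_1-l$. The right side of (4.2) tends to infinity with $A_1$, uniformly in $\langle M\rangle_1$. Hence NUPBR implies that $\{A_1:A\in\mathcal A\}$ is bounded in probability. If $P$ is separating, then $E[(H\cdot A)_\rho]\le0$ for all $l$, so $\mathcal A=\{0\}$.

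Given $A,A'\in\mathcal A$, choose a predictable $D$ with $dA\ge dA'$ on $D$ and $dA\le dA'$ off $D$. The process $1_D\cdot X+1_{D^c}\cdot X'$ shows that $A'+\int(dA-dA')^+\in\mathcal A$. So there are $A^1\preceq A^2\preceq\cdots$ in $\mathcal A$ along which $E[\arctan A_1]$ tends to its supremum over $\mathcal A$. Their limit $\Gamma$ is finite, and the convergence is uniform in $t$. By maximality, $\int_0^1(dA-d\Gamma)^+=0$ for all $A\in\mathcal A$.

For a general $X$, apply this to $1_D\cdot X$, where $D$ is a predictable set with $dA\ge d\langle M\rangle$ on $D$ and $dA\le d\langle M\rangle$ off $D$. □

*A dual pair of spaces of processes.* Until the end of Lemma 4.7 we assume NUPBR. Choose $b_r>0$ with $P((\Delta S^{i_r})^*>b_r)\le2^{-r}$, and put
$$G_l=\{|\Delta S^{i_r}|\le l\,b_r\text{ for all }r\},\qquad B=G_1^c.$$
Every $W^k$ is bounded on every $G_l$. By the Borel–Cantelli lemma, the optional sets $G_l$ increase to $\Omega\times[0,1]$, and almost every path meets $B$ at only finitely many times. Let $J$ be the process counting these times.

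Fix a predictable increasing process $\Lambda\succeq\Gamma+J^p$ and put $\theta=(1+\Lambda)^{-2}$. Define
$$m(D)=E[(1_D\cdot\Lambda)_1],\qquad\mu(D)=E[(1_D\cdot J)_1]$$
on the predictable and on the optional sets, respectively. By (2.1), the measures $\theta m$ and $\theta\mu$ have mass at most $1$.

We say that $X\in\mathbb S$ *lives on* $\Lambda$ if $1_D\cdot X=0$ for every $m$-null predictable $D$. For example, $J$ and $\Gamma$ live on $\Lambda$. A predictable process of finite variation that lives on $\Lambda$ has the form $a\cdot\Lambda$ with $a$ predictable. Let $H^1_\Lambda$, $H^2_\Lambda$ and $\mathrm{BMO}_\Lambda$ be the subspaces of martingales that live on $\Lambda$; see Section A.1. Put
$$\mathbb D_k=L^1(m)\times H^1_\Lambda\times L^1(W^k\mu),\qquad\mathbb D=\bigcap_{k\ge0}\mathbb D_k.$$
Then $\mathbb D$ is a Fréchet space. It is dense in every $\mathbb D_k$, as one sees by multiplying the third coordinate by $1_{G_l}$. Hence $\mathbb D'=\bigcup_k\mathbb D_k'$ consists of the triples $x=(a,M,g)$ with $a\in L^\infty(m)$, $M\in\mathrm{BMO}_\Lambda$ and $g/W^k\in L^\infty(\mu)$ for some $k$. The pairing with $q=(z,N,Y)\in\mathbb D$ is
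$$\langle x,q\rangle=E\big[(za\cdot\Lambda)_1+[M,N]_1+(Yg\cdot J)_1\big].$$
Define
$$X(x)=a\cdot\Lambda+M+g\cdot J,\qquad\mathcal P=\{x\in\mathbb D':X(x)\in\mathcal W\},$$
and let $\mathcal P^\circ=\{q\in\mathbb D:\langle x,q\rangle\le0\text{ for all }x\in\mathcal P\}$ be the polar cone. The stochastic logarithm of the deflator will be built from processes $z^{-1}\cdot N$ with $(z,N,Y)\in\mathcal P^\circ$.

LEMMA 4.4. *The convex cone $\mathcal P$ is $\sigma(\mathbb D',\mathbb D)$-closed. Consequently, $x\in\mathcal P$ whenever $\langle x,q\rangle\le0$ for all $q\in\mathcal P^\circ$.*

PROOF. By Theorem A.1 it is enough to show that $\mathcal P\cap U$ is closed for each closed ball $U$ about $0$ in each $\mathbb D_k'$. Let $x=(a,M,g)\in U$ be in the closure of $\mathcal P\cap U$. On $U$, pointwise convergence on $\mathbb D$ implies pointwise convergence on $\mathbb D_k$.

Embed $U$ in the Hilbert space $L^2(\theta m)\times H^2_\Lambda\times L^2(\theta\mu)$ by $x\mapsto(a,M,g/W^k)$. The inner product with $(a',M',g')$ is the pairing with $(\theta a',M',\theta g'/W^k)\in\mathbb D_k$. Thus $x$ lies in the weak closure of the convex set $\mathcal P\cap U$ in this Hilbert space. It is therefore the norm limit of a sequence $x^n=(a^n,M^n,g^n)$ in $\mathcal P\cap U$.

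Almost every path of $\theta/W^k$ is bounded away from $0$. Hence the total variations of $(a^n-a)\cdot\Lambda$ and $(g^n-g)\cdot J$ tend to $0$ in probability. Also $M^n\to M$ in $H^2$. So $X(x^n)\to X(x)$ in $\mathbb S$. Finally,
$$\Delta X(x^n)\ge-c\,(1+\Delta\Lambda)W^k$$
with a constant $c$ depending only on $U$. The limit is controlled, and $x\in\mathcal P$. The last assertion is the bipolar theorem. □

Call a stopping time $T$ with values in $(0,1]\cup\{\infty\}$ *tame* if the process $R=1_{[T,1]}$ has compensator $a\cdot\Lambda$ with $a$ bounded. Then $x_T=(a,R-R^p,0)$ belongs to $\mathbb D'$, and $X(x_T)=R$. Since $[R^p,N]=\Delta R^p\cdot N$ is a martingale,
$$\langle x_T,q\rangle=E[(z_T+\Delta N_T)1_{\{T\le1\}}].\tag{4.3}$$
If $T$ is tame, so is its restriction $T_F$ to an event $F\in\mathcal F_T$. If $R$ merely lives on $\Lambda$, then $R^p=a\cdot\Lambda$, and the restrictions of $T$ to $\{a_T\le l\}$ are tame. Hence $B$ is a countable union of graphs of tame times, and so is the set of jump times of any $N\in H^1_\Lambda$.

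LEMMA 4.5. *Let $q=(z,N,Y)\in\mathcal P^\circ$.*

(a) *There is a finite nonnegative version of $z$. For any such version, $z+\Delta N\ge0$.*

(b) *$Y=z+\Delta N$ on $B$.*

(c) *If $z$ is bounded on the predictable set $D$, then $(z1_D)\cdot S^i+1_D\cdot[S^i,N]$ is a sigma-martingale for each $i\in I$.*

PROOF. (a) The triples $(-\theta1_D,0,0)$ and $-x_{T_F}$ represent bounded withdrawals and so belong to $\mathcal P$. The former give $z\ge0$ $m$-a.e. By (4.3), the latter give $z+\Delta N\ge0$ at every tame time, and hence wherever $N$ jumps.

(b) Let $T$ be tame with graph in $B$. The triple $x=(0,0,1_{[T]})-x_T$ satisfies $X(x)=0$, so $\pm x\in\mathcal P$. Thus $E[(Y_T-z_T-\Delta N_T)1_{\{T\le1\}}]=0$. Apply this to all $T_F$.

(c) By (S1), it is enough to prove that $z\cdot X+[X,N]$ is a local martingale for $X=1_{D'}\cdot S^i$, where $D'$ runs through countably many predictable sets with union $D$. By (3.1) we may assume that $|\Delta X|\le cW^k$. Then $X-\Delta X\cdot J$ has bounded jumps, so
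$$X=A+M+\Delta X\cdot J,$$
where $A$ is predictable of finite variation and $M$ is a local martingale with bounded jumps. Subdivide $D'$ further, using Lebesgue decomposition (Section A.1) and stopping. Two cases remain.

*Case 1: $m(D')=0$.* Then $\Delta X\cdot J$, $[X,N]$ and $1_{D'}\cdot\Gamma$ vanish. Applying (4.1) to $\pm\lambda X$ gives $\pm\lambda A\preceq\lambda^2\langle M\rangle$ for all small $\lambda>0$. Hence $A=0$, and the assertion follows.

*Case 2: $A=a\cdot\Lambda$ with $a$ bounded, and $M\in\mathrm{BMO}_\Lambda$.* For every predictable indicator $H$, the triples $\pm(Ha,H\cdot M,H\Delta X)$ belong to $\mathcal P$. Therefore the process
$$L=za\cdot\Lambda+[M,N]+(Y\Delta X)\cdot J,$$
which has integrable variation, satisfies $E[(H\cdot L)_1]=0$. So $L$ is a martingale. By (b),
$$z\cdot X+[X,N]=L+z\cdot M+[A,N],$$
which is a local martingale. □

Call $q\in\mathcal P^\circ$ *strict* if $z>0$ and $z+\Delta N>0$ for a version of $z$. Changing $z$ to other positive values on an $m$-null predictable set preserves this, because $N$ has no jumps there.

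LEMMA 4.6. *The strict elements are dense in $\mathcal P^\circ$.*

PROOF. It suffices to find one strict $q^+$, since $q+\delta q^+$ is then strict for all $q\in\mathcal P^\circ$ and $\delta>0$. We use two observations. First, as $\mathbb D$ is a Fréchet space, every sequence $(q_j)$ in $\mathcal P^\circ$ has a convergent combination $\sum\lambda_jq_j\in\mathcal P^\circ$ with all $\lambda_j>0$. Second, by NUPBR, the only increasing process in $\mathcal W$ is $0$.

By the first observation, some $q^0=(z^0,N^0,Y^0)$ maximizes $(\theta m)(\{z>0\})$ over $\mathcal P^\circ$. For every $q\in\mathcal P^\circ$ we then have $z=0$ a.e. on $D=\{z^0=0\}$. Lemma 4.4 gives $(\theta1_D,0,0)\in\mathcal P$. By the second observation $m(D)=0$, so we may take $z^0>0$.

Let $T$ be tame. The map $q\mapsto(z_T+\Delta N_T)1_{\{T\le1\}}$ is continuous from $\mathbb D$ to $L^1(P)$. Hence some $q^T\in\mathcal P^\circ$ maximizes the probability that this variable is positive. Let $F\subseteq\{T\le1\}$ be the event on which it vanishes for $q^T$. Then it vanishes on $F$ for all $q\in\mathcal P^\circ$. By (4.3) and Lemma 4.4, $x_{T_F}\in\mathcal P$, whence $P(F)=0$.

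Choose tame times $T_j$ exhausting the jumps of $N^0$. By Lemma 4.5(a), $q^+=q^0+\sum\lambda_jq^{T_j}$ is strict. □

LEMMA 4.7. *There are strict elements $(z_j,N_j,Y_j)$ of $\mathcal P^\circ$ such that $z_j\to\theta$ in $L^1(m)$ and $(N_j)$ is bounded in $H^1$. If $\Gamma=0$, one can arrange that $N_j\to0$ in $H^1$.*

PROOF. Put $p=(\theta,0,\theta)\in\mathbb D_0$ and $\kappa=E[(\theta\cdot\Gamma)_1]\le1$. Let $x=(a,M,g)\in\mathcal P\cap\mathbb D_0'$ and $r=\|M\|_{\mathrm{BMO}}+2\|g\|_\infty$. The canonical decomposition of $X(x)$ is $A+M'$, where
$$A=a\cdot\Lambda+(g\cdot J)^p,\qquad M'=M+g\cdot J-(g\cdot J)^p.$$
We have $|\Delta M'|\le r$, $E[(\theta\cdot\langle M'\rangle)_1]\le r^2$ and $\langle x,p\rangle=E[(\theta\cdot A)_1]$. For $\lambda>0$ with $\lambda r\le1$, inequality (4.1) applied to $\lambda X(x)$ gives $\lambda\langle x,p\rangle\le\lambda^2r^2+\kappa$. Optimizing over $\lambda$,
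$$\langle x,p\rangle\le2\sqrt\kappa\,(\|M\|_{\mathrm{BMO}}+2\|g\|_\infty).\tag{4.4}$$

Let $\gamma=4c_0\sqrt\kappa$, with $c_0\ge1$ as in Section A.1, and let $\varepsilon>0$. We claim that $\mathcal P^\circ$ meets the open convex subset
$$O=\{\|z-\theta\|_{L^1(m)}<\varepsilon,\ \|N\|_{H^1}<\gamma+\varepsilon,\ \|Y-\theta\|_{L^1(\mu)}<\gamma+\varepsilon\}$$
of $\mathbb D_0$. Otherwise the Hahn–Banach theorem gives a nonzero $x\in\mathbb D_0'$ that is nonpositive on $\mathcal P^\circ$ and nonnegative on $O$. Then $x\in\mathcal P$ by Lemma 4.4, and
$$\langle x,p\rangle\ge\varepsilon\|a\|_\infty+(\gamma+\varepsilon)\big(c_0^{-1}\|M\|_{\mathrm{BMO}}+\|g\|_\infty\big).$$
This contradicts (4.4). By Lemma 4.6, $O$ even contains a strict element. Take $\varepsilon=1/j$. □

PROOF OF THEOREM 4.1. A deflator $Z$ gives $E[Z_1(1+f)]\le1$ for $f\in\mathbf K_1$ by (3.2), and hence NUPBR. Every $Q\in M^\sigma$ is separating by Lemma 3.5 and (S2). It gives NMFL$(\mathbb U_2)$, with $R=Q$ and $u(x)=x$, and hence NMFL$(\mathbb U_1)$. The latter implies NFLVR, because $E_R[u(f-w)]\ge u(-\|f-w\|_\infty)$. The two remaining implications are the following claims.

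CLAIM 1. *NUPBR implies $\mathcal N\ne\varnothing$.*

Take the sequence of Lemma 4.7, and pass to a subsequence with $z_j\to\theta$ $m$-a.e. Let $\Phi(N_j)$ be the predictable increasing process defined in Section A.2. It lives on $\Lambda$, so $\Phi(N_j)=\varphi_j\cdot\Lambda$ with $\varphi_j\ge0$ predictable. Put $\varphi=\liminf_j\varphi_j$. By Lemma A.2(c), the variables $\Phi(N_j)_1$ are bounded in probability. Fatou's lemma gives
$$(\varphi\cdot\Lambda)_1\le\liminf_j\Phi(N_j)_1<\infty\quad\text{a.s.}\tag{4.5}$$
After setting $z_j=\theta$ and $\varphi_j=0$ on an $m$-null predictable set, we have $z_j\to\theta$ and $\varphi<\infty$ everywhere.

Fix $\varepsilon>0$. Let $D_j$ be the set on which $j$ is the first index with
$$\theta/2\le z_j\le2\theta\qquad\text{and}\qquad\varphi_j\le\varphi+\varepsilon\theta^3.$$
These sets form a disjoint cover. As $1/\theta$ is locally bounded, $L_j=(1_{D_j}/z_j)\cdot N_j$ is a local martingale. By Lemma A.2(a),
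$$\Phi(L_j)\preceq1_{D_j}\cdot\Psi,\qquad\text{where }\Psi=(4\theta^{-2}\varphi+4\varepsilon\theta)\cdot\Lambda.$$
The predictable process $\Psi$ is finite by (4.5), and therefore locally bounded. The map $\Phi$ is additive on local martingales carried by disjoint predictable sets. So Lemma A.2(b) shows that $\sum_jL_j$ converges locally in $H^1$. Its sum $N$ satisfies $1_{D_j}\cdot N=L_j$ and $\Phi(N)\preceq\Psi$.

Strictness gives $\Delta N>-1$. By Lemma 4.5(c) and (S1), each $1_{D_j}\cdot(S^i+[S^i,N])$ is a sigma-martingale. Hence $N\in\mathcal N$, which proves Claim 1.

CLAIM 2. *NFLVR implies that separating measures exist, and each of them is a limit in total variation of elements of $M^\sigma$.*

Existence follows from Theorem 2.1 and Lemma 3.4. By a change of measure, assume that the given separating measure is $P$. Then NUPBR holds, and we may take $\Gamma=0$. In the construction above, $N_j\to0$ in $H^1$. By Lemma A.2(c) and (4.5), $\varphi\cdot\Lambda=0$. Thus $\Phi(N)_1\le4\varepsilon$.

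Let $Z=\mathcal E(N)$, and let $\tau$ be a stopping time with $Z^*_\tau\in L^1$. Davis' inequality, with constant $c_1$, and Lemma A.2(b) give
$$E[(Z-1)^*_\tau]\le c_1E[(Z_-^2\cdot[N])_\tau^{1/2}]\le\eta\,E[Z^*_\tau],\qquad\eta=c_1(6\sqrt\varepsilon+4\varepsilon).$$
If $\eta\le1/2$, it follows that $E[Z^*_\tau]\le2$. Letting $\tau$ run through a localizing sequence, we obtain $E[(Z-1)^*]\le2\eta$. So $Z$ is a martingale. By (S3), $dQ=Z_1\,dP$ defines an element of $M^\sigma$, and $E|Z_1-1|\le2\eta$. Since $\varepsilon$ was arbitrary, Claim 2 and the theorem follow. □

PROOF OF COROLLARY 4.2. The union of the classes $\mathcal W$ of all countable submarkets is c-closed and contains the generators. It therefore equals $\mathcal W$. A failure of NFLVR or NUPBR involves only a sequence of portfolios, so it occurs in a countable submarket. Now apply Theorem 4.1. □

**5. Optional decomposition, hedging and completeness.** For finitely many assets, the equivalence of (i), (iii) and (iv) below is the optional decomposition theorem [10, 19, 24]. For continuous assets, (i) $\Leftrightarrow$ (iii) is in [16]. We assume (3.1) throughout this section.

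THEOREM 5.1. *Assume NUPBR. For $V\in\mathbb S$ with $V\ge-1$, the following are equivalent:*

(i) *$Z(1+V)$ is a supermartingale for every deflator $Z$;*

(ii) *$V\in\mathcal W$;*

(iii) *$V=X-C$ with $X\in\mathcal V$ and $C$ increasing.*

*Under NFLVR they are also equivalent to:*

(iv) *$V$ is a supermartingale under every $Q\in M^\sigma$.*

COROLLARY 5.2. *Let $\mathcal F_0$ be trivial.*

(a) *Assume NUPBR, and let $f\in L^0_+$ and $v>0$. There is $X\in\mathcal V$ with $v+X\ge0$ and $v+X_1\ge f$ if and only if $E[Z_1f]\le v$ for all deflators $Z$. Under NFLVR, this holds if and only if $E_Q[f]\le v$ for all $Q\in M^\sigma$.*

(b) *Assume NFLVR. Then $M^\sigma$ is a singleton if and only if every $f\in L^\infty$ equals $v+X_1$ for a constant $v$ and a bounded $X$ with $\pm X\in\mathcal V$.*

Both proofs use pasting. For $N,N'\in\mathcal N$ and predictable $D$,
$$1_D\cdot N+1_{D^c}\cdot N'\in\mathcal N.\tag{5.1}$$
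Suppose that $M^\sigma\neq\varnothing$, and let $Z'$ be the density process of one of its elements, divided by its initial value. If $Z$ is a deflator with localizing sequence $(\tau_n)$, then
$$Z^{(n)}=Z^{\tau_n}Z'/(Z')^{\tau_n}\tag{5.2}$$
is a deflator with $E[Z_1^{(n)}]=1$. It is thus the density process of an element of $M^\sigma$, and it agrees with $Z$ on $[0,\tau_n]$.

PROOF OF THEOREM 5.1. The implication (ii) $\Rightarrow$ (i) is (3.2), and (ii) $\Rightarrow$ (iv) follows from Lemma 3.5. Under NFLVR, (iv) $\Rightarrow$ (i) follows from (5.2) and Fatou's lemma. For (iii) $\Rightarrow$ (ii), apply Lemma 3.4(c) to $X-(C\wedge n)$.

(i) $\Rightarrow$ (ii). The processes $V\wedge n$ satisfy (i) and converge to $V$ in $\mathbb S$. By Lemma 3.4(c) we may assume that $V$ is bounded, with canonical decomposition $A+M$. By (2.2), $V+[V,N']$ is a sigma-supermartingale for every $N'\in\mathcal N$. This property survives stopping, so we may also assume that $\langle M\rangle$ is bounded.

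Use the construction of Section 4 with $\Lambda=\Gamma+J^p+\operatorname{Var}(A)+\langle M\rangle$. Then $V=X(x)$ for some $x=(a,M,0)\in\mathbb D'$. By Lemmas 4.4 and 4.6, it is enough to show that $\langle x,q\rangle\le0$ for strict $q=(z,N,Y)$.

Let $D=\{1/l\le z\le l\}$, and choose $N^0\in\mathcal N$ by Theorem 4.1. Lemma 4.5(c) shows that $N'=(1_D/z)\cdot N+1_{D^c}\cdot N^0$ belongs to $\mathcal N$. The process $L=za\cdot\Lambda+[M,N]$ has integrable variation, and
$$(z1_D)\cdot(V+[V,N'])=1_D\cdot L+(z1_D)\cdot M+1_D\cdot[A,N].$$
The last two terms are local martingales. By (S1) and (S2), $E[(1_D\cdot L)_1]\le0$. Letting $l\to\infty$ gives $\langle x,q\rangle=E[L_1]\le0$.

(ii) $\Rightarrow$ (iii). Call a predictable set $D$ *good* for $V\in\mathcal W$ if $1_D\cdot V+C\in\mathcal V$ for some increasing $C$. By Lemma 3.4(b), predictable subsets and finite unions of good sets are good.

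CLAIM. *Every $V\in\mathcal W$, admissible or not, has a cover by good sets.*

This holds for the generators. Suppose that it holds for $V^n\in\mathcal W$, that $V^n\to V$ and that $\Delta V^n\ge-W$. Replacing $V^n$ by $1_{D^n}\cdot V^n$ for a sufficiently large good set $D^n$, we may assume that $X^n=V^n+C^n\in\mathcal V$ with $C^n$ increasing. Note that $\Delta X^n\ge-W$.

Let $Z$ be a deflator, $\tau$ a member of a localizing sequence for $Z$, and $dQ=Z_\tau\,dP$. By Lemma 3.5 and (S2), $[0,\tau]$ is a countable union of predictable sets $D$ with
$$\xi=(1_DW)^*+(1_D\Delta V)^*\in L^1(Q).$$
It suffices to prove the claim for each $1_D\cdot V$. We therefore replace $V,V^n,X^n,C^n$ by the integrals of $1_D$ with respect to them, and work under $Q$.

Write $X^n=V+R^n+C^n$, where $R^n\to0$ in $\mathbb S$. The process $\sum_{s\le\cdot}(\Delta R^n_s-1)^+$ vanishes with probability tending to $1$. Moving it from $R^n$ to $C^n$, we arrange that $-\xi\le\Delta R^n\le1$. Let $A$ and $A^n$ be the drifts of $V$ and $R^n$. By Lemma A.3 we may pass to a subsequence for which $\sum_nd(R^n,0)<\infty$ and
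$$\Psi=\operatorname{Var}(A)+\sum_n\operatorname{Var}(A^n)$$
is finite. By stopping, we may assume that $\Psi$ is bounded.

By Lemma 3.5, $X^n$ is a sigma-supermartingale, and hence so is $C^n+A+A^n$. The latter is bounded from below and is thus a supermartingale. It follows that $C^n$ is integrable and $(C^n)^p\preceq\Psi$. By Lemma A.4, forward convex combinations of $(C^n)$ converge in $\mathbb S$ to an increasing process $C$. The same combinations of $(R^n)$ tend to $0$, since $\sum_nd(R^n,0)<\infty$. So $V+C$ is a controlled limit of elements of $\mathcal V$. The processes satisfying the claim therefore form a c-closed set, which proves the claim.

Now let $V\in\mathcal W$ with $V\ge-1$. Choose a disjoint cover $(D_l)$ and increasing processes $C^l$ with $1_{D_l}\cdot V+C^l\in\mathcal V$. Each $V+\sum_{l\le n}C^l$ belongs to $\mathcal W$ and is bounded from below by $-1$. By NUPBR, $C=\sum_lC^l$ is finite. Hence $V+C$ is the controlled limit of $\sum_{l\le n}(1_{D_l}\cdot V+C^l)$ and belongs to $\mathcal V$. □

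PROOF OF COROLLARY 5.2. (a) Take $v=1$. Necessity is (3.2). Sufficiency follows by the usual argument [19, 24]. Put
$$U_t=\operatorname*{ess\,sup}_ZE[Z_1f/Z_t\mid\mathcal F_t].$$
By (5.1) the family on the right is directed upward, and $ZU$ is a supermartingale for each deflator $Z$. Let $\bar U$ be the right-limit regularization of $U$, with $\bar U_1=f$. Then each $Z\bar U$ is a càdlàg supermartingale, and $\bar U_0\le1$. Apply Theorem 5.1 to $V=\bar U-\bar U_0$. The assertion about $M^\sigma$ follows from (5.2) and Fatou's lemma.

(b) Let $M^\sigma=\{Q\}$ and $V_t=E_Q[f\mid\mathcal F_t]-E_Q[f]$. After scaling, Theorem 5.1 gives $V+C\in\mathcal V$ with $C$ increasing. This process is a $Q$-supermartingale, so $C=0$. The same applies to $-V$. Conversely, a bounded $X$ with $\pm X\in\mathcal V$ is a martingale under every $Q\in M^\sigma$. Hence $E_Q[f]$ does not depend on $Q$. □

**6. Examples.** In this section $\mathcal F_t$ is trivial for $t<1$, and $S^i_t=s^i1_{\{t=1\}}$. Predictable processes are deterministic. Thus $M^\sigma$ consists of the equivalent measures under which all $s^i$ are integrable with mean $0$, and the deflators are their density processes. We identify a process that vanishes before time $1$ with its terminal value.

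EXAMPLE 6.1 (Loss bounds must involve the assets). Let $\xi$ be standard exponential, and let
$$s^n=(\xi-n)^+-e^{-n}-1,\qquad n\ge0.$$
These are calls whose prices do not tend to $0$ as the strike grows, a situation familiar from [4]. A finite sum $\sum h_ns^n$ is bounded from below only if $\sum h_n\ge0$, and its mean is $-\sum h_n$. So $P$ is a separating measure for every small market. The constant sequence $(P)$ is bicontiguous, so the conditions of [17, 18] hold. By Fatou's lemma, the condition of [2] holds too.

However, $M^\sigma=\varnothing$, since $E_Q[s^n]\to-1$ whenever $E_Q[\xi]<\infty$. The class $\mathcal V$ detects this: $-s^n\to1$ and $-s^n\ge-2-|s^0|$, so the sure gain $1$ is a controlled limit.

EXAMPLE 6.2 (Withdrawals must precede the limits). Let $\Omega$ consist of atoms $\alpha_j$, $j\ge0$, and $(n,l)$, $n\ge1$, $l\in\mathbb Z$. Put $s^0(n,l)=l^3$ and, for $n\ge1$,
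$$s^n(\alpha_j)=n^j,\qquad s^n(n,0)=2^n,\qquad s^n(n,l)=l\quad(l\ne0).$$
All other values are $0$. Let $\mathcal L$ be the space of sums $\sum_{n\ge0}h_ns^n$ with $\sum_{n\ge1}n^j|h_n|<\infty$ for all $j$.

This space is c-closed. Indeed, take a convergent sequence with coefficients $h^k$ and a common loss bound. The values at $(n,1)$ and $(n,2)$ show that each coefficient converges. The loss bound at $(n,0)$ gives $h^k_n\ge-c2^{-n}$ for all $k$ and all $n$ outside a fixed finite set. Convergence at $\alpha_j$ then gives $\sup_k\sum_{n\ge1}n^j|h^k_n|<\infty$ for every $j$. So we may pass to the limit term by term.

Thus $\mathcal V\subseteq\mathcal L$. Since $l\mapsto h_0l^3+h_nl$ is bounded from below only if $h_0=h_n=0$, the only admissible element of $\mathcal V$ is $0$. On the other hand, the payoffs $s^n\wedge1\in\mathcal W$ are bounded from below by $-|s^0|$ and converge to the indicator of $\{\alpha_j:j\ge0\}$. So there is no deflator, and $\mathcal W$ cannot be replaced by $\mathcal V$ in Theorem 4.1.

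EXAMPLE 6.3 (Condition (3.1) cannot be dropped). Let $\Omega=\mathbb N\times\{-1,1\}$, with all atoms of positive probability. For every $h:\mathbb N\to\mathbb R$ let $s^h(n,\pm1)=\pm h(n)$. Given $h_1,h_2,\ldots$, weights proportional to $2^{-n}/(1+\max_{k\le n}|h_k(n)|)$ define a martingale measure for these assets. By Corollary 4.2, NFLVR holds. But no $Q\sim P$ integrates $s^h$ for $h(n)=1/Q(\{(n,1)\})$. Hence, without an assumption such as (3.1), no condition determined by the countable submarkets can characterize $M^\sigma\ne\varnothing$.

## APPENDIX

**A.1. Duality.** All martingales here are null at $0$. We use the norms
$$\|N\|_{H^1}=E[[N]_1^{1/2}],\qquad\|M\|^2_{\mathrm{BMO}}=\sup_T\big\|E[[M]_1-[M]_{T-}\mid\mathcal F_T]\big\|_\infty,$$
where $T$ ranges over the stopping times. The BMO norm dominates $|\Delta M|$ and $\|M_1\|_2$. A local martingale with bounded jumps belongs to BMO if the variables $E[\langle M\rangle_1-\langle M\rangle_T\mid\mathcal F_T]$ are uniformly bounded.

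By [9, Chapter VII], $E[\operatorname{Var}([M,N])_1]\le c\|M\|_{\mathrm{BMO}}\|N\|_{H^1}$. Moreover, every continuous linear functional $\ell$ on $H^1$ has the form $N\mapsto E[[M,N]_1]$ with $\|M\|_{\mathrm{BMO}}\le c_0\|\ell\|$. The constants $c$ and $c_0\ge1$ are universal.

For a local martingale $M$, take the Lebesgue decomposition with respect to $m$ of the finite measure
$$D\mapsto E[(1+[M]_1)^{-1}(1_D\cdot[M])_1]$$
on the predictable sets. It gives a predictable $D$ such that $m(D^c)=0$ and $1_D\cdot M$ lives on $\Lambda$. The same holds for a process of finite variation, with its variation in place of $[M]$.

It follows that the dual of the closed subspace $H^1_\Lambda$ is $\mathrm{BMO}_\Lambda$, with the same constant $c_0$. To see this, extend a functional to $H^1$, represent it by $M$, and replace $M$ by $1_D\cdot M$. The representative is unique because $\mathrm{BMO}_\Lambda\subseteq H^1_\Lambda$.

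THEOREM A.1 (Krein–Šmulian; [23, IV.6.4]). *A convex subset of the dual of a Fréchet space is weak-star closed if its intersection with the polar of each member of a base of neighborhoods of $0$ is weak-star closed.*

**A.2. The predictable size of a local martingale.** For a local martingale $N\in\mathbb S$, let $\Phi(N)$ be the compensator of the locally integrable increasing process
$$U=\langle N^c\rangle+\sum_{s\le\cdot}\big(|\Delta N_s|^2\wedge|\Delta N_s|\big).$$

LEMMA A.2. *Let $H$ be predictable and locally bounded, and let $b,\delta>0$. Then:*

(a) $\Phi(H\cdot N)\preceq(|H|\vee H^2)\cdot\Phi(N)$;

(b) $E[(H^2\cdot[N])_1^{1/2}]\le3E[(H^2\cdot\Phi(N))_1^{1/2}]+E[(|H|\cdot\Phi(N))_1]$;

(c) $P(\Phi(N)_1>\delta)\le\big(b^{-1}+(1+b)\delta^{-1}\big)\|N\|_{H^1}$.

PROOF. Part (a) holds already before compensation. For (b), treating separately the jumps of size greater than $1$ gives
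$$(H^2\cdot[N])_1^{1/2}\le(H^2\cdot U)_1^{1/2}+(|H|\cdot U)_1.$$
Now use Lenglart's inequality [20], $E[A_1^{1/2}]\le3E[(A^p_1)^{1/2}]$, valid for locally integrable increasing $A$.

For (c), let $\tau=\inf\{t:[N]_t>b^2\}\wedge1$. Then $P(\tau<1)\le\|N\|_{H^1}/b$ and
$$U_\tau\le[N]_{\tau-}+|\Delta N_\tau|\le(1+b)[N]_1^{1/2}.$$
Since $E[\Phi(N)_\tau]=E[U_\tau]$, Markov's inequality completes the proof. □

**A.3. Two convergence lemmas.** The first is of a well-known type; compare [21].

LEMMA A.3. *Let $R^n\to0$ in $\mathbb S$ and $(\Delta R^n)^*\le\xi\in L^1$. Then the drifts $A^n$ satisfy $\operatorname{Var}(A^n)_1\to0$ in probability.*

PROOF. Choose predictable signs $H^n$ with $H^n\cdot A^n=\operatorname{Var}(A^n)$. Then $(H^n\cdot R^n)^*\to0$ in probability. For $\rho_n=\inf\{t:|(H^n\cdot R^n)_t|>1\}\wedge1$ we have $P(\rho_n<1)\to0$. Localizing the martingale part gives
$$E[\operatorname{Var}(A^n)_{\rho_n}]\le E[(H^n\cdot R^n)^*_{\rho_n}].$$
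The right side tends to $0$, since the integrand is at most $1+\xi$. □

The next proof uses the splitting of an $L^1$-bounded sequence into a uniformly integrable part and a part of small support, as in [8]. By *forward convex combinations* of $(C^n)$ we mean a sequence whose $n$th term lies in $\operatorname{conv}(C^n,C^{n+1},\ldots)$.

LEMMA A.4. *Let $C^n$ be integrable increasing processes with $(C^n)^p\preceq\Psi$, where $\Psi$ is bounded, predictable and increasing. Then some sequence of forward convex combinations of $(C^n)$ converges in $\mathbb S$ to an increasing process.*

PROOF. For $b\in\mathbb N$, put
$$C^{n,b}=C^n-\sum_{s\le\cdot}(\Delta C^n_s-b)^+,\qquad e_n(b)=E[C^{n,b}_1]\le E[\Psi_1].$$
Along a subsequence, $e_n(b)\to e(b)$ for all $b$, and $e(b)$ increases to a finite limit $e(\infty)$. After passing to a further subsequence and relabeling, $|e_n(2^n)-e(2^n)|\le1/n$. For $2^n\ge b$, write
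$$C^n=C^{n,b}+(C^{n,2^n}-C^{n,b})+(C^n-C^{n,2^n}).$$
The third term is nonzero with probability at most $2^{-n}E[\Psi_1]$. The second is increasing, and its terminal expectation tends to $e(\infty)-e(b)$.

The first term equals $a^{n,b}\cdot\Psi+M^{n,b}$, where $a^{n,b}$ is predictable with values in $[0,1]$ and $M^{n,b}$ is a martingale with $E[(M^{n,b}_1)^2]\le bE[\Psi_1]$. The vectors $(2^{-b}(a^{n,b},M^{n,b}))_{b\in\mathbb N}$ are bounded in the Hilbert sum of copies of $L^2(P\otimes d\Psi)\times H^2$. So some forward convex combinations of them converge in norm.

With these weights, the combinations of $(C^{n,b})_n$ converge in $\mathbb S$ for every $b$. The corresponding combinations $\tilde C^n$ of $(C^n)$ therefore satisfy
$$\limsup_{n,n'\to\infty}d(\tilde C^n,\tilde C^{n'})\le2(e(\infty)-e(b)).$$
Letting $b\to\infty$ shows that they form a Cauchy sequence. Its limit is increasing. □
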